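\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\real}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

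\begin{center}
{\bf\LARGE Instance-optimal node-private graph release\\[4pt] and community estimation in polynomial time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we determine for every graph the order of the node-privacy budget needed to release its cuts, and we attain this budget in worst-case polynomial time. No random graph model is assumed. For a graph with $n$ nodes and degrees at most $D$, our pure node-private algorithm preserves the values of all cuts and all partitions up to $O(\gamma nD)$ with $\eps=O(\gamma^{-6}\log(eR))$, whenever the graph is within cut distance $\gamma nD$ of a weighted graph with degrees at most $D$ and weights at most $RD/n$. A lower bound which holds for each graph separately shows that the dependence on $R$ is optimal, even among approximately private algorithms with unbounded runtime. At fixed accuracy, it follows that $\eps=O(\log(en/D))$ suffices for every graph, and that $\eps=\Theta(\log K)$ is the optimal order for estimating the communities of an arbitrary graph formed by $K$ weakly connected expanders of comparable sizes. The main ingredient is a pure private algorithm for the cut norm whose budget does not grow with $n$. It samples a dual certificate which is never released, and then solves a linear system by a sequence of log-concave sampling steps with summable privacy costs.
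\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS} has become the standard formal guarantee for analyses of sensitive data, and much of its theory concerns the tradeoff between privacy, accuracy, and computation. For networks, the version which protects a person rather than a single relationship is \emph{node privacy}~\cite{BBDS,KNRS}: the law of the output may change by a factor of at most $e^\eps$ when all edges at one node are rewired.

Community estimation is a demanding test of this notion, because the output assigns a label to each person being protected. Accurate estimation forces $\eps$ to be large. One would like to know how large it must be, and whether an efficient algorithm can work with the smallest feasible value. So far, these questions have been studied within the stochastic block model (SBM). Real networks are not drawn from this model, and a curator seldom knows which clustering criterion will later be applied to them.

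In this paper, we study arbitrary graphs. We ask for a private weighted graph on the same labeled nodes which is close to the input in cut norm. Such a graph nearly preserves the number of edges inside the parts of every partition. Criteria such as the penalized likelihood, or its semidefinite programming (SDP) relaxation, can then be optimized on it at no further privacy cost.

\subsection{Related work}

Klopp and Zadik~\cite{KZ} gave an exponential-time node-private algorithm for exact recovery in SBMs, and showed that polynomially small failure probability requires $\eps=\Omega(\log n)$. Marchis, D'souza, Fl\'idr, and Loh~\cite{MDFL} gave efficient consistent estimators with larger budgets. Our starting point is the work of Marchis, Klopp, Loh, and Zadik~\cite{MKLZ}, who achieve exact recovery with $\eps=O(\log n)$ for $K$ equal communities, where $K\log K=O(\log n)$ and the in-community degree is $\Omega(\log n)$. Their algorithm is efficient with high probability over SBM inputs, and resorts to enumeration when a certificate fails. They ask about larger $K$, unequal sizes, and the dependence of $\eps$ on $n$ and $K$. Node-private graphon estimation~\cite{BCS,CDDHLS} outputs connection probabilities but no labels.

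Under the weaker notion of edge privacy, Gupta, Roth, and Ullman~\cite{GRU} reduced cut release to privately finding a badly approximated cut, by means of multiplicative weights~\cite{HR}. Eli\'a\v{s}, Kapralov, Kulkarni, and Lee~\cite{EKKL} made such a scheme efficient under approximate privacy, using Gaussian samples from a regularized SDP. Their error is $\sqrt{|E|n/\eps}$ times a power of $\log(n/\delta)$. Our outer loop follows these papers. For recent worst-case bounds, including nearly linear additive error in polynomial time, see~\cite{Elias26,LM}. Logarithmic factors are decisive in our setting, since they rule out any node budget which stays bounded as $n$ grows.

Chen, Sridharan, and Steurer~\cite{CSS} recently obtained efficient pure edge-private algorithms without such factors, for two-community SBMs and for Max-Cut on graphs of low threshold rank. Their privacy cost for Max-Cut is linear in the threshold rank, which is at least $K$ for a graph with $K$ well-separated communities. Our cost is logarithmic in $K$. We are not aware of an earlier node-private algorithm for releasing the cuts of general graphs with optimal budget, or of an earlier lower bound for this task which applies to every graph.

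\subsection{Contributions}

Let $A$ have $n$ nodes and degrees at most $D$. Let $\dist_R$ be the cut distance, in units of $nD$, from $A$ to the nearest weighted graph with degrees at most $D$ and weights at most $RD/n$. Informally, $\dist_R$ is small when $A$ has little structure on sets of fewer than $n/R$ nodes. Our main contribution is to show that this quantity governs node privacy on every graph:
\begin{itemize}
\item One polynomial-time algorithm, which is pure node-private with $\eps=30\gamma^{-6}\log(eR)$, has error $O(\dist_R+\gamma)$ (Theorem~\ref{thm:main}).
\item Every $\eps$-node-private algorithm has error at least $\frac12\dist_{2e^{4\eps}}$ on a random relabeling of $A$. Approximate privacy with small $\delta$ does not help (Theorem~\ref{thm:lower}).
\end{itemize}
Thus, at any fixed accuracy and up to constant factors, our algorithm competes on each graph with every node-private algorithm, including exponential-time algorithms designed for that graph (Corollary~\ref{cor:instance}). In particular, the logarithmic budget which~\cite{MKLZ} spend on the labels of an SBM suffices to release all cuts of \emph{any} graph.

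For community estimation, we obtain the optimal budget $\Theta(\log K)$ on all graphs made of $K$ weakly connected expanders (Theorem~\ref{thm:clustered}). Here $K$ is unrestricted, the sizes may be unequal, the degrees may be bounded, and an adversary may rewire a small constant fraction of the nodes. Theorem~\ref{thm:random} treats general random graphs with independent edges. Our errors decay polynomially in $1/\eps$, so these results do not imply the exact recovery guarantee of~\cite{MKLZ}.

The key algorithmic ingredient is a private version of the Alon--Naor cut norm algorithm~\cite{AN} (Theorem~\ref{thm:oracle}). We first sample a feasible point of the dual SDP, which makes the problem convex. This point is not private, but a change in the input can be absorbed by shifting it. Shifting arguments of this kind appear in private cut algorithms~\cite{DMN}, and the barrier $\Tr N^{-1}$ that we use is familiar from~\cite{BSS}. Rounding then amounts to solving a linear system. We do so by a noisy proximal point method, in which the noise decreases geometrically and the total privacy cost is dominated by the last step.

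\section{Background and problem setup}

We first fix the notions of privacy and accuracy. Further notation is collected in Appendix~\ref{app:notation}.

\subsection{Differential privacy}

Let $\G_n$ be the set of adjacency matrices of simple graphs on $[n]$, where $n\ge2$. The distance $d_v(A,A')$ is the smallest size of a set of nodes which meets every edge on which $A$ and $A'$ differ.

\begin{definition}
A mechanism $\cM$ on $\G_n$ is $(\eps,\delta)$-node-DP if $\Pp(\cM(A)\in S)\le e^\eps\,\Pp(\cM(A')\in S)+\delta$ for all events $S$ and all $A,A'$ with $d_v(A,A')\le1$. When $\delta=0$, we call it pure $\eps$-node-DP.
\end{definition}

\begin{definition}
A mechanism $\cM$ on a set of real matrices is \emph{$\ell$-stable} if $\Pp(\cM(B)\in S)\le e^{\ell\|B-B'\|_1}\Pp(\cM(B')\in S)$ for all $B,B'$ and all events $S$.
\end{definition}

As for pure privacy, stability is preserved by post-processing, and stability constants add under adaptive composition. The following lemma lets a mechanism use a random variable which is not itself private, provided that it stays hidden.

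\begin{lemma}[Hidden shift]\label{lem:shift}
Let $f,f'\ge0$ have finite positive integrals on $\real^m$. Suppose there are vectors $h,h'$ with $f'(\xi+h)\ge e^{-a}f(\xi)$ and $f(\xi+h')\ge e^{-a}f'(\xi)$ for all $\xi$. Let $\nu_\xi,\nu'_\xi$ be probability kernels with $\nu_\xi\le e^b\nu'_{\xi+h}$ whenever $f(\xi)>0$. Then the mixtures $\mu\propto\int f(\xi)\nu_\xi\,d\xi$ and $\mu'\propto\int f'(\xi)\nu'_\xi\,d\xi$ satisfy $\mu\le e^{2a+b}\mu'$.
\end{lemma}

\begin{proof}
Integrating the second inequality gives $\int f\ge e^{-a}\int f'$. The other two hypotheses give $\int f(\xi)\nu_\xi\,d\xi\le e^{a+b}\int f'(\xi+h)\nu'_{\xi+h}\,d\xi$. Divide the two bounds.
\end{proof}

\subsection{Cuts and communities}

We use the cut norm in the form $\cut B:=\max_{u,v\in[-1,1]^n}u^\top Bv$. Grothendieck's inequality (see~\cite{AN}) states that for vectors $a_i,b_j$ in a Hilbert space,
\begin{equation}\label{eq:groth}
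\Big|\sum_{i,j}B_{ij}\langle a_i,b_j\rangle\Big|\le2\cut B\,\max_i\|a_i\|\,\max_j\|b_j\|.
\end{equation}
For a labeling $\sigma:[n]\to[n]$, let $Y^\sigma_{ij}:=\one\{\sigma_i=\sigma_j\}$. Giving each community an independent random sign shows that
\begin{equation}\label{eq:partition}
|\langle B,Y^\sigma\rangle|\le\cut B .
\end{equation}
Hence a bound on $\cut{\widehat A-A}$ controls all partitions at once, whatever their number of parts. The misclassification rate is $r(\sigma,\sigma'):=\min_\pi\frac1n|\{i:\pi(\sigma_i)\ne\sigma'_i\}|$, where $\pi$ ranges over permutations of the labels.

Let $\cP$ be the set of symmetric nonnegative $n\times n$ matrices with row sums at most $1$. A graph $A$ with degrees at most $D$ corresponds to $A/D\in\cP$.

\begin{definition}
For $R\ge1$, let $\cP_R:=\{P\in\cP:\max_{i,j}P_{ij}\le R/n\}$. For $Q\in\cP$, define
\[
\dist_R(Q):=\frac1n\min_{P\in\cP_R}\cut{Q-P}.
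\]
\end{definition}

Elements of $\cP_R$ close to $Q$ are dense models in the sense of~\cite{RTTV}. Since $\cP_R=\cP$ for $R\ge n$, our algorithms may assume $R\le n$. The degree bound $D\ge1$ is a public parameter, and privacy will hold whether or not the input respects it.

Runtime is measured in operations on real numbers, including elementary functions and draws of uniform variables. We do not assume that convex programs are solved exactly, or that log-concave laws are sampled exactly.

\section{Private cut detection}\label{sec:oracle}

Given a matrix $B$, we wish to find $u,v\in[-1,1]^n$ such that $u^\top Bv$ is comparable to $\cut B$. Our procedure is Algorithm~\ref{alg:oracle}. We analyze it here with exact sampling, and return to its implementation in Section~\ref{sec:implement}.

\begin{algorithm}[h]
\caption{Private cut detector}\label{alg:oracle}
\begin{algorithmic}[1]
\STATE Input $B\in\real^{n\times n}$ and $\gamma\in(0,1]$. Set $m=2n$ and $M=\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$.
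\STATE Sample $y\in\real^m$ with density proportional to
\[
\exp\{-\Tr(N+N^{-1})\}\,\one\{N\succ0\},\qquad N=N(y):=\diag(y)-M/\gamma .
\]
\STATE Sample $g\sim\mathcal N(0,I_m)$. Set $J=\lceil\log_4(\sqrt m/\gamma)\rceil$ and $x_{J+1}=0$.
\FOR{$t=J,J-1,\dots,0$}
\STATE Set $s_t=4^{-t}$, $\eta_t=\gamma^{-2}s_t^{1/2}$, and $L_t=\gamma^{-1/2}s_t^{-1/8}$.
\STATE Sample $x_t\in\real^m$ with density proportional to $\exp\{-U_t(\,\cdot\,;x_{t+1})\}$, where
\[
U_t(x;x'):=\eta_t\min_{w\in[-L_t,L_t]^m}\Big\{\tfrac12w^\top Nw-g^\top w+\tfrac{s_t}2\|w-x'\|_2^2+\tfrac{s_t}2\|w-x\|_2^2\Big\}.
\]
\ENDFOR
\STATE Return $(u,v)=\clip_L(x_0)/L$, where $L=200$.
\end{algorithmic}
\end{algorithm}

\subsection{The hidden certificate}

The condition $N\succ0$ says that $\gamma y$ is feasible for the dual of the SDP relaxation of $\cut B$. The following lemma, proved in Appendix~\ref{app:dual}, shows that $X:=N^{-2}$ is on average a nearly optimal primal solution.

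\begin{lemma}\label{lem:dual}
For every $i\in[m]$, we have $\E X_{ii}=1$ and $\E\exp\sqrt{X_{ii}}\le e^2$. Moreover, $\E\langle M,X\rangle\ge2\cut B-2\gamma m$.
\end{lemma}

Given $N$, the vector $z:=N^{-1}g$ is Gaussian with covariance $X$, so it is the natural vector to round. We cannot release it under pure privacy, since its coordinates are unbounded and the privacy loss grows with their size.

\subsection{The proximal sampler}

The loop of Algorithm~\ref{alg:oracle} solves $Nz=g$ approximately, while touching $N$ only through bounded vectors $w$. Step $t$ therefore has privacy cost proportional to $\eta_tL_t^2=\gamma^{-3}s_t^{1/4}$, which is summable over $t$. The next result is proved in Appendix~\ref{app:stable}.

\begin{lemma}\label{lem:stable}
Algorithm~\ref{alg:oracle} is $11\gamma^{-4}$-stable on $\real^{n\times n}$.
\end{lemma}

The first steps are cheap because they are very noisy. They still locate $z$ along the eigenvectors of $N$ with tiny eigenvalues, and later steps retain this information while filtering out the noise. This is made precise by the following lemma, proved in Appendix~\ref{app:track}.

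\begin{lemma}\label{lem:track}
If $\op B\le1$, then $\E\|x_0-z\|_2^2\le C\gamma^2m$.
\end{lemma}

Combining the three lemmas yields the result of this section, whose proof is in Appendix~\ref{app:oracle}.

\begin{theorem}[Private cut detection]\label{thm:oracle}
Algorithm~\ref{alg:oracle} is $11\gamma^{-4}$-stable. If $\op B\le1$, its output satisfies $\E[u^\top Bv]\ge c\cut B-C\gamma n$.
\end{theorem}

\section{Efficient graph release}\label{sec:release}

Algorithm~\ref{alg:main} first reduces the degrees of the input, and then fits a model to the result by repeatedly detecting a cut on which the model is wrong. For $q\in[0,\infty)^n$, define
\[
W_A(q)_{ij}:=\frac{A_{ij}(1-q_i-q_j)_+}{D},\qquad \cQ_A:=\{q\in[0,\infty)^n:W_A(q)\in\cP\}.
\]
The set $\cQ_A$ is convex. We also define the entropy $\Phi(P):=\sum_{i,j}\big(P_{ij}\log(nP_{ij})-P_{ij}\big)$. The algorithm takes a map $F:\cP\to\cP$ which is $\tau$-Lipschitz for $\|\cdot\|_1$, where $\tau\ge1$. Except in Section~\ref{sec:clustered}, $F$ is the identity and $\tau=1$.

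\begin{algorithm}[h]
\caption{Main algorithm}\label{alg:main}
\begin{algorithmic}[1]
\STATE Input graph $A$ and parameters $D,R,\gamma,F,\tau$. Set $\kappa=\tau/\gamma$ and $T=\lceil\gamma^{-2}\log(eR)\rceil$.
\STATE Sample $q\in\cQ_A$ with density proportional to $e^{-\kappa\sum_iq_i}$. Set $Q=F(W_A(q))$.
\FOR{$k=1,\dots,T$}
\STATE Compute $P_k\in\cP$ within $\|\cdot\|_1$-distance $\gamma n$ of the maximizer over $\cP$ of $\gamma\sum_{j<k}u_j^\top Pv_j-\Phi(P)$.
\STATE Let $(u_k,v_k)$ be the output of Algorithm~\ref{alg:oracle} on $(Q-P_k)/2$.
\ENDFOR
\STATE Let $\widehat P$ be $\frac1T\sum_kP_k$, with entries rounded down to multiples of $\gamma/n$. Return $\widehat A=D\widehat P$.
\end{algorithmic}
\end{algorithm}

\subsection{Degree reduction and model fitting}

Fractional node deletion goes back to~\cite{BBDS}, and also underlies the score function of~\cite{MKLZ}; see~\cite{AASSU} for recent work on stable projections. We sample the deletion weights instead of optimizing them, so that Lemma~\ref{lem:shift} applies. The next two lemmas are proved in Appendices~\ref{app:project} and~\ref{app:learn}.

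\begin{lemma}\label{lem:project}
If $\cM$ is $\ell$-stable on $\cP$, then $A\mapsto\cM(W_A(q))$ is pure $(2\kappa+2\ell)$-node-DP. For every $A_0\in\G_n$ with degrees at most $D$, we have $\E\|W_A(q)-A_0/D\|_1\le8d_v(A,A_0)+4n/\kappa$.
\end{lemma}

\begin{lemma}\label{lem:learn}
Lines 3--7 of Algorithm~\ref{alg:main} are $12\gamma^{-6}\log(eR)$-stable as a function of $Q\in\cP$. For every fixed $Q$, they satisfy $\E\cut{\widehat P-Q}\le Cn(\dist_R(Q)+\gamma)$.
\end{lemma}

\subsection{Privacy, runtime, and utility}\label{sec:implement}

Every law sampled in Algorithms~\ref{alg:oracle} and~\ref{alg:main} is log-concave. We sample each one with exponentially small error, and restore pure privacy by returning a uniformly random output with small probability. From now on, Algorithm~\ref{alg:main} refers to this implementation. It is described in Appendix~\ref{app:main}, where we prove our main result.

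\begin{theorem}[Node-private graph release]\label{thm:main}
Let $\gamma\in(0,1]$ and $R,D\ge1$. Algorithm~\ref{alg:main} has the following properties:
\begin{enumerate}[label=(\roman*)]
\item It is pure $\eps$-node-DP on $\G_n$, with $\eps=30\gamma^{-6}\log(eR)$.
\item Its runtime is $\poly(n,1/\gamma)$, for every input and every outcome of its randomness.
\item For every input $A$ and every $A_0\in\G_n$ with degrees at most $D$,
\[
\E\cut{\widehat A-A_0}\le CnD\Big(\dist_R(A_0/D)+\gamma+\frac{d_v(A,A_0)}n\Big).
\]
\end{enumerate}
\end{theorem}

If $A$ has degrees at most $D$, we may take $A_0=A$. Other choices of $A_0$ show that the algorithm tolerates nodes of high degree and corrupted nodes. Since $A/D\in\cP_{n/D}$, we obtain a guarantee with no structural assumption:

\begin{corollary}\label{cor:all}
Let $D\le n$. With $\eps=30\gamma^{-6}\log(en/D)$, Algorithm~\ref{alg:main} achieves $\E\cut{\widehat A-A}\le C\gamma nD$ on every graph with degrees at most $D$.
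\end{corollary}

\section{Lower bound}\label{sec:lower}

An algorithm can be accurate on one labeled graph by ignoring its input. We therefore require accuracy on the relabelings $A^\pi_{ab}:=A_{\pi(a)\pi(b)}$, all of which have the same value of $\dist_R$. The following result is proved in Appendix~\ref{app:lower}. The idea is that the posterior mean of the graph, given a node-private output, cannot have large entries.

\begin{theorem}[Lower bound for every graph]\label{thm:lower}
Let $A\in\G_n$ have degrees at most $D$, and let $\pi$ be a uniformly random permutation. Every $(\eps,\delta)$-node-DP mechanism $\cM$ with values in $\real^{n\times n}$ satisfies
\[
\E\cut{\cM(A^\pi)-A^\pi}\ge\frac{nD}2\Big(\dist_{2e^{4\eps}}(A/D)-4e^{3\eps}\delta\Big).
\]
\end{theorem}

\begin{corollary}[Instance optimality]\label{cor:instance}
Let $A$ have degrees at most $D$. Suppose some $(\eps_0,\delta)$-node-DP mechanism, with $\delta\le\gamma e^{-3\eps_0}$, has expected cut error at most $\gamma nD$ on a random relabeling of $A$. Then Algorithm~\ref{alg:main} with $R=2e^{4\eps_0}$ is pure $120\gamma^{-6}(1+\eps_0)$-node-DP, runs in polynomial time, and has expected cut error at most $C\gamma nD$ on every relabeling of $A$.
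\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} gives $\dist_R(A/D)\le6\gamma$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:cliques}
Let $A$ be a disjoint union of $K$ cliques of size $n/K\ge2$, with labeling $\sigma$, and let $D=n/K-1$. For $P\in\cP_R$, we have $\langle A/D-P,Y^\sigma\rangle\ge n-nR/K$. By~\eqref{eq:partition}, $\dist_R(A/D)\ge1-R/K$. Hence the factor $\log(n/D)$ in Corollary~\ref{cor:all} cannot be improved.
\end{remark}

\section{Analysis of community estimation}\label{sec:community}

Labels can be read off the released graph by post-processing. We use the SDP analysis of Gu\'edon and Vershynin~\cite{GV}, followed by correlation clustering. The following lemma is proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Suppose all communities of $\sigma_0$ have at least $n_0$ nodes. Suppose the off-diagonal entries of a symmetric matrix $P$ are at least $p_1$ within communities and at most $p_0<p_1$ between them. Given $p_0$, $p_1$, $\zeta>0$, and a symmetric matrix $\widehat P$, one can compute in polynomial time a labeling $\widehat\sigma$ with
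\[
r(\sigma_0,\widehat\sigma)\le C\,\frac{\cut{\widehat P-P}+\zeta}{n\,n_0\,(p_1-p_0)}.
\]
\end{lemma}

Following~\cite{KZ}, let $\Sigma_\beta$ be the set of labelings with $K$ communities whose sizes lie in $[n/(\beta K),\beta n/K]$.

\subsection{Well-clustered graphs}\label{sec:clustered}

We consider a standard deterministic notion of community structure (cf.~\cite{PSZ}).

\begin{definition}
A graph with degrees at most $D$ is \emph{$(\lambda,\phi)$-clustered} by $\sigma_0$ if at most $\phi nD$ edges join different communities, and the Laplacian of the subgraph induced by each community has second smallest eigenvalue at least $\lambda D$.
\end{definition}

Such a graph may have much fine structure inside its communities, so $\dist_{\beta K}$ need not be small. We remove this structure by releasing a random walk matrix in place of the graph. The following result is proved in Appendix~\ref{app:clustered}.

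\begin{theorem}[Optimal budget for well-clustered graphs]\label{thm:clustered}
Let $\gamma\in(0,\frac12]$, $\lambda\in(0,1]$, and $\tau=\lceil2\lambda^{-1}\log(1/\gamma)\rceil$. Given $D,K,\beta,\lambda,\gamma$, there is a pure $\eps$-node-DP algorithm with
\[
\eps=30\tau\gamma^{-6}\log(e\beta K)
\]
and worst-case runtime $\poly(n,1/\gamma,1/\lambda)$ which satisfies the following. If $A_0$ is $(\lambda,\phi)$-clustered by $\sigma_0\in\Sigma_\beta$ and the input $A$ has $d_v(A,A_0)\le\phi n$, then
\[
\E\,r(\sigma_0,\widehat\sigma)\le C\beta^2(\gamma+\tau\phi).
\]
Conversely, suppose $n/K\ge2$ is an integer. Every pure $\eps$-node-DP algorithm has $\E\,r(\sigma_0,\widehat\sigma)\ge\frac1{72}(1-2e^{4\eps}/K)$ on some disjoint union of $K$ equal cliques.
\end{theorem}

A union of equal cliques is $(1,0)$-clustered with $D=n/K-1$. Thus, for fixed $\lambda$ and $\beta$, a small fixed target error, and $\phi$ below a constant, the optimal budget has order $\log K$. It does not depend on $n$.

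\subsection{Stochastic block models}

The next result, proved in Appendix~\ref{app:random}, covers general SBMs, as well as degree-corrected, mixed-membership, and latent position models.

\begin{theorem}[Random graphs]\label{thm:random}
Let $A_*$ have independent edges. Suppose $\E A_*$ has row sums at most $d$, where $d\ge1$, and entries at most $Rd/n$. An adversary who sees $A_*$ produces $A$ with $d_v(A,A_*)\le\phi n$. Then Algorithm~\ref{alg:main} with $D=2d$ satisfies
\[
\E\cut{\widehat A-\E A_*}\le Cnd\,(\gamma+d^{-1/2}+\phi).
\]
If, moreover, the edge probabilities are at least $a/n$ within and at most $b/n<a/n$ between the communities of some $\sigma_0\in\Sigma_\beta$, then post-processing yields
\[
\E\,r(\sigma_0,\widehat\sigma)\le C\,\frac{\beta Kd}{a-b}\,(\gamma+d^{-1/2}+\phi).
\]
\end{theorem}

For the homogeneous SBM, we may take $d=b+\beta a/K$ and $R=K$. Suppose $\beta$ is fixed, $b\le a/2$, and $b=O(a/K)$. Then any fixed error is reached with $\eps=O(\log K)$ once $d$ exceeds a constant, for every $K\ge2$. When $b\asymp a$, as in~\cite{MKLZ}, we need $\gamma\lesssim1/K$, and our budget is polynomial in $K$.

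\section{Discussion}

We have shown that, at fixed accuracy, the node-privacy budget needed to release the cuts of a graph is determined up to constants by the distance from the graph to the sets $\cP_R$. Neither unbounded computation nor approximate privacy with small $\delta$ improves this order on any graph.

Several questions remain. We have not optimized the factor $\gamma^{-6}$ or the degree of the polynomial runtime, and the algorithm is not practical in its present form. It would be interesting to reach misclassification rates of order $e^{-c\eps}$, and hence exact recovery, on well-clustered graphs with arbitrary $K$. Finally, our errors are measured in units of $nD$, and graphs with heavy-tailed degrees may call for a finer benchmark.

\section{AI declaration}

This paper, including its proofs, was written by an AI system (Claude). The proofs have not been formally verified.

\appendix

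\section{Notation}\label{app:notation}

For a matrix $B$, we write $\|B\|_1$, $\|B\|_F$, and $\op B$ for the entrywise $\ell_1$, Frobenius, and operator norms. We use $\cut B\le\|B\|_1$ and $\cut B\le n\op B$, as well as $\op P\le1$ for $P\in\cP$. The map $\clip_L$ projects each coordinate onto $[-L,L]$. The vectors $e_i$ form the standard basis, and $W_2$ is the quadratic Wasserstein distance. The symbols $c,C$ denote positive absolute constants which may change from line to line.

\section{Proofs for Section~\ref{sec:oracle}}

Let $V(y):=\Tr(N+N^{-1})$ when $N\succ0$, and $V(y):=\infty$ otherwise. This function is convex. Since $M$ has zero diagonal, $y_i=N_{ii}>0$ on its domain.

\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

We have $\partial_iV=1-X_{ii}$. The function $e^{-V}$ tends to zero at the boundary of its domain, and both it and its gradient are bounded by $Ce^{-\sum_iy_i}$. Hence $\partial_i(e^{-V})$ and $\partial_i(y_ie^{-V})$ integrate to zero, which gives
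\[
\E X_{ii}=1,\qquad \E[y_iX_{ii}]=\E y_i-1 .
\]
Note that $(N^{-1})_{ii}\le\|N^{-1}e_i\|_2=\sqrt{X_{ii}}$, so $\E\Tr N^{-1}\le m$. Since $M/\gamma=\diag(y)-N$,
\[
\gamma^{-1}\E\langle M,X\rangle=\sum_i\E[y_iX_{ii}]-\E\Tr N^{-1}\ge\E\sum_iy_i-2m .
\]
Testing $N\succ0$ on a sign vector $(u,v)$ which attains $\cut B$ gives $\gamma\sum_iy_i\ge2\cut B$. This proves the last claim.

For the tail bound, translation invariance of Lebesgue measure gives $\E\exp\{V(y)-V(y+e_i)\}\le1$. By the Sherman--Morrison formula,
\[
V(y)-V(y+e_i)=-1+\frac{X_{ii}}{1+(N^{-1})_{ii}}\ge-1+\frac{X_{ii}}{1+\sqrt{X_{ii}}}\ge\sqrt{X_{ii}}-2 .
\]
Thus $\E\exp\sqrt{X_{ii}}\le e^2$. In particular, $\E X_{ii}^k\le e^2(2k)!$ for all integers $k\ge1$. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

Consider two inputs $B,B'$, and use primes for quantities computed from $B'$. Let $E:=(M'-M)/\gamma$, $h_i:=\sum_j|E_{ij}|$, and $\Delta:=\diag(h)-E$. The matrix $\Delta$ is diagonally dominant, so
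\[
N'(y+h)=N(y)+\Delta,\qquad\Delta\succeq0,\qquad\Tr\Delta=\|E\|_1,\qquad\|\Delta\|_1=2\|E\|_1 .
\]
Adding $\Delta$ preserves positive definiteness and does not increase $\Tr N^{-1}$. Hence $V'(y+h)\le V(y)+\|E\|_1$. The same holds with $B$ and $B'$ exchanged.

Now fix $g$ and $x_{t+1}$, and replace $N$ by $N+\Delta$ in step $t$. For $w\in[-L_t,L_t]^m$, we have $0\le\frac12w^\top\Delta w\le L_t^2\|E\|_1$. Hence $U_t$ increases pointwise by an amount in $[0,\eta_tL_t^2\|E\|_1]$. The normalizing constant does not increase, so the density of $x_t$ decreases by a factor of at most $\exp\{\eta_tL_t^2\|E\|_1\}$. Also,
\[
\sum_t\eta_tL_t^2\le\gamma^{-3}\sum_{t\ge0}2^{-t/2}\le3.5\gamma^{-3}.
\]
Lemma~\ref{lem:shift} therefore applies with $a=\|E\|_1$ and $b=3.5\gamma^{-3}\|E\|_1$. Since $\|E\|_1=2\|B-B'\|_1/\gamma$, we get $2a+b\le11\gamma^{-4}\|B-B'\|_1$. \qed

\subsection{Proof of Lemma~\ref{lem:track}}\label{app:track}

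We use the following consequence of the Talagrand and logarithmic Sobolev inequalities for strongly log-concave measures~\cite{BL,OV}. If $U$ is continuously differentiable and $\alpha$-strongly convex, $\mu\propto e^{-U}$, and $\bar\mu\propto e^{-\bar U}$ is a nondegenerate Gaussian, then
\begin{equation}\label{eq:transport}
W_2^2(\mu,\bar\mu)\le\frac2\alpha\,\mathrm{KL}(\bar\mu\,\|\,\mu)\le\frac1{\alpha^2}\,\E_{\bar\mu}\|\nabla U-\nabla\bar U\|_2^2 .
\end{equation}
Let $\bar U_t$ be defined like $U_t$, but with $w$ ranging over $\real^m$. Let $(\bar x_t)$ be the process driven by the $\bar U_t$, with the same $N$ and $g$ and with $\bar x_{J+1}=0$. We first analyze this process, and then couple it with $(x_t)$.

\paragraph{Step 1: The unconstrained process.}
Completing the square shows that
\[
\bar x_t=(N+s_tI)^{-1}(g+s_t\bar x_{t+1})+\xi_t ,
\]
where, given $N$, the $\xi_t$ are independent of each other and of $g$, and are centered Gaussian with covariance
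\[
\eta_t^{-1}\big((N+s_tI)^{-1}+s_t^{-1}I\big)\preceq2\gamma^2s_t^{-3/2}I .
\]
Let $\delta_t:=\bar x_t-z$ and $G_t:=s_t(N+s_tI)^{-1}$. Since $g=Nz$, we have $\delta_t=G_t\delta_{t+1}+\xi_t$ and $\delta_{J+1}=-z$. Hence, for $t\le J$,
\[
\delta_t=-G_t\cdots G_Jz+\sum_{j=t+1}^JG_t\cdots G_{j-1}\xi_j+\xi_t .
\]
All matrices here are functions of $N$, so they commute. They satisfy $G_t^2\preceq I$ and $G_t^2\preceq s_t^2X$. As $s_{j-1}=4s_j$, the $j$th summand has covariance at most $32\gamma^2s_j^{1/2}X$, and $\sum_{j\ge1}s_j^{1/2}=1$. Therefore
\begin{equation}\label{eq:cov}
\Cov(\delta_t\mid N)\preceq G_J^2X+32\gamma^2X+2\gamma^2s_t^{-3/2}I .
\end{equation}
We have $\Tr(G_J^2X)\le s_J^2(\Tr X)^2$ and $s_J^2\le\gamma^2/m$. Lemma~\ref{lem:dual} gives $\E\Tr X=m$ and $\E(\Tr X)^2\le Cm^2$. Taking $t=0$ in~\eqref{eq:cov}, we obtain
\begin{equation}\label{eq:ideal}
\E\|\bar x_0-z\|_2^2\le C\gamma^2m .
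\end{equation}

\paragraph{Step 2: The effect of the constraint.}
Let $w_t(x;x')$ be the minimizer in the definition of $U_t(x;x')$. Let $\bar w_t$ be the minimizer in the definition of $\bar U_t(\bar x_t;\bar x_{t+1})$. With $H_t:=N+2s_tI$, we have
\[
\bar w_t=H_t^{-1}(g+s_t\bar x_{t+1}+s_t\bar x_t)=z+s_tH_t^{-1}(\delta_{t+1}+\delta_t).
\]
By~\eqref{eq:cov} and $\delta_{J+1}=-z$, both $\delta_t$ and $\delta_{t+1}$ have conditional covariance at most $33X+16s_t^{-3/2}I$. The square of $s_tH_t^{-1}$ is at most $I$ and at most $s_t^2X$. Hence, given $N$, the vector $\bar w_t$ is centered Gaussian with covariance at most $CX$.

The point $w_t(\bar x_t;\bar x_{t+1})$ is the projection of $\bar w_t$ onto $[-L_t,L_t]^m$ in the norm induced by $H_t$. Compare it with $\clip_{L_t}(\bar w_t)$, and use $2s_tI\preceq H_t\preceq\diag(y)+3\gamma^{-1}I$. This gives
\[
2s_t\|w_t(\bar x_t;\bar x_{t+1})-\bar w_t\|_2^2\le\sum_i\Big(y_i+\frac3\gamma\Big)(|\bar w_{t,i}|-L_t)_+^2\le L_t^{-12}\sum_i\Big(y_i+\frac3\gamma\Big)\bar w_{t,i}^{14}.
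\]
We have $\E[\bar w_{t,i}^{14}\mid N]\le CX_{ii}^7$. To handle the factor $y_i$, note that
\[
\sum_iy_i^2X_{ii}=\|\diag(y)N^{-1}\|_F^2=\|I+MN^{-1}/\gamma\|_F^2\le2m+2\gamma^{-2}\Tr X .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:dual},
\[
\E\sum_iy_iX_{ii}^7\le\Big(\E\sum_iy_i^2X_{ii}\Big)^{1/2}\Big(\E\sum_iX_{ii}^{13}\Big)^{1/2}\le\frac{Cm}\gamma .
\]
Since $L_t^{12}=\gamma^{-6}s_t^{-3/2}$, we conclude that
\begin{equation}\label{eq:cliperr}
\E\|w_t(\bar x_t;\bar x_{t+1})-\bar w_t\|_2^2\le\frac{Cm}{\gamma s_tL_t^{12}}\le C\gamma^2s_t^{1/2}m .
\end{equation}

\paragraph{Step 3: Coupling.}
The point $w_t(x;x')$ minimizes $\frac12w^\top H_tw-(g+s_tx+s_tx')^\top w$ over a convex set, and $H_t\succeq2s_tI$. It is therefore $\frac12$-Lipschitz in each of $x$ and $x'$. The envelope theorem gives
\[
\nabla_xU_t(x;x')=\eta_ts_t\big(x-w_t(x;x')\big).
\]
Thus $U_t(\,\cdot\,;x')$ is $\frac12\eta_ts_t$-strongly convex, with a $2\eta_ts_t$-Lipschitz gradient. Likewise, $\nabla_x\bar U_t(\bar x_t;\bar x_{t+1})=\eta_ts_t(\bar x_t-\bar w_t)$.

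Given $N$, $g$, and the past of both processes, draw $(x_t,\bar x_t)$ from an optimal $W_2$ coupling of their conditional laws. Each process then has its correct law jointly with $(N,g)$. Write $\|\cdot\|_{L^2}:=(\E\|\cdot\|_2^2)^{1/2}$. Applying~\eqref{eq:transport} conditionally, followed by the Lipschitz property and~\eqref{eq:cliperr}, we get
\begin{align*}
\|x_t-\bar x_t\|_{L^2}&\le2\|w_t(\bar x_t;x_{t+1})-\bar w_t\|_{L^2}\\
&\le\|x_{t+1}-\bar x_{t+1}\|_{L^2}+2\|w_t(\bar x_t;\bar x_{t+1})-\bar w_t\|_{L^2}\\
&\le\|x_{t+1}-\bar x_{t+1}\|_{L^2}+C\gamma s_t^{1/4}\sqrt m .
\end{align*}
Summing over $t$ gives $\|x_0-\bar x_0\|_{L^2}\le C\gamma\sqrt m$. Together with~\eqref{eq:ideal}, this proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}\label{app:oracle}

Stability is Lemma~\ref{lem:stable}. Write $z=(a,b)$ and $\clip_L(z)=(\bar a,\bar b)$, with blocks in $\real^n$. By Lemma~\ref{lem:dual},
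\[
\E[a^\top Bb]=\tfrac12\E\langle M,X\rangle\ge\cut B-\gamma m .
\]
View the coordinates of $z$ as elements of $L^2$ of the whole probability space. They have norm $1$, and $\E z_i^4=3\E X_{ii}^2\le72e^2$. Hence clipping moves each of them by at most $(\E z_i^4)^{1/2}/L\le\frac18$. Applying~\eqref{eq:groth} to both terms of
\[
a^\top Bb-\bar a^\top B\bar b=(a-\bar a)^\top Bb+\bar a^\top B(b-\bar b)
\]
gives $\E[\bar a^\top B\bar b]\ge\frac12\cut B-\gamma m$. Finally, clipping is $1$-Lipschitz and $\op B\le1$, so
\[
|L^2u^\top Bv-\bar a^\top B\bar b|\le2L\sqrt n\,\|x_0-z\|_2 .
\]
By Lemma~\ref{lem:track}, the right-hand side has mean at most $C\gamma n$. \qed

\section{Proofs for Section~\ref{sec:release}}

\subsection{Proof of Lemma~\ref{lem:project}}\label{app:project}

Suppose $A$ and $A'$ differ only at node $i$, and let $q\in\cQ_A$. The matrix $W_{A'}(q+e_i)$ equals $W_A(q)$ with row and column $i$ set to zero. Hence $q+e_i\in\cQ_{A'}$, and the two matrices are at $\|\cdot\|_1$-distance at most $2$. The same holds with $A$ and $A'$ exchanged. Lemma~\ref{lem:shift}, with $a=\kappa$ and $b=2\ell$, proves privacy.

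Let $S$ be a set of $d_v(A,A_0)$ nodes meeting all edges on which $A$ and $A_0$ differ. If $q_i\ge1$ for all $i\in S$, then $W_A(q)\le A_0/D$ entrywise, so $q\in\cQ_A$. The law of $q$ is that of independent $\mathrm{Exp}(\kappa)$ variables conditioned on $\cQ_A$, which therefore has probability at least $e^{-\kappa|S|}$. It follows that $\E\exp\{\frac\kappa2\sum_iq_i\}\le e^{\kappa|S|}2^n$. By Jensen's inequality, $\E\sum_iq_i\le2|S|+2n/\kappa$.

Both $W_A(q)$ and $A_0/D$ lie in $\cP$, so the rows and columns in $S$ contribute at most $4|S|$ to $\|W_A(q)-A_0/D\|_1$. The other entries contribute at most $\sum_{i,j}(A_0)_{ij}(q_i+q_j)/D\le2\sum_iq_i$. \qed

\subsection{Proof of Lemma~\ref{lem:learn}}\label{app:learn}

The matrix $P_k$ is a function of earlier outputs of the detector. By Theorem~\ref{thm:oracle}, each round is $6\gamma^{-4}$-stable in $Q$. Since $T\le2\gamma^{-2}\log(eR)$, the first claim follows by composition.

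The function $\Phi$ is $\frac1n$-strongly convex on $\cP$ for $\|\cdot\|_1$, because $\sum_{i,j}E_{ij}^2/P_{ij}\ge\|E\|_1^2/n$ for every direction $E$. Also, $\Phi\ge-n$ on $\cP$, and $\Phi\le n\log R$ on $\cP_R$. We use the standard bound for following the regularized leader~\cite[Theorem 2.11]{SS}: with $1$-Lipschitz convex losses and an $\alpha$-strongly convex regularizer $\Psi$, the regret against $P$ is at most $\Psi(P)-\min\Psi+T/\alpha$. Take $\Psi=\Phi/\gamma$ and the losses $P\mapsto-u_k^\top Pv_k$. Allowing $\gamma n$ per round for the inexact maximizers, we find that for every $P\in\cP_R$,
\[
\sum_{k=1}^Tu_k^\top(P-P_k)v_k\le\frac{n\log(eR)}\gamma+2\gamma nT\le3\gamma nT .
\]
Let $P$ attain $\dist_R(Q)$. Then $u_k^\top(Q-P)v_k\le n\dist_R(Q)$ for all $k$. Since $\op{Q-P_k}\le2$, Theorem~\ref{thm:oracle} applies conditionally on the past, and
\[
\frac cT\sum_k\E\cut{Q-P_k}-C\gamma n\le\frac1T\sum_k\E\big[u_k^\top(Q-P_k)v_k\big]\le n\dist_R(Q)+3\gamma n .
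\]
The claim follows by convexity of the norm, since the final rounding costs at most $\gamma n$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We treat any $\tau$-Lipschitz map $F$ computable in time $\poly(n,\tau)$. We prove the theorem with $\eps=30\tau\gamma^{-6}\log(eR)$, runtime $\poly(n,\tau,1/\gamma)$, and the bound
\begin{equation}\label{eq:general}
\E\cut{\widehat P-Q_0}\le C\big(n\dist_R(Q_0)+\gamma n+\tau\,d_v(A,A_0)\big),\qquad Q_0:=F(A_0/D).
\end{equation}

\paragraph{Exact sampling.}
By Lemmas~\ref{lem:project} and~\ref{lem:learn}, the algorithm with exact sampling is pure node-DP with parameter $2\tau/\gamma+24\tau\gamma^{-6}\log(eR)$. Lemma~\ref{lem:project} also gives $\E\|Q-Q_0\|_1\le8\tau d_v(A,A_0)+4\gamma n$. Since $n\dist_R(Q)\le n\dist_R(Q_0)+\|Q-Q_0\|_1$, Lemma~\ref{lem:learn} yields~\eqref{eq:general}.

\paragraph{Approximate sampling.}
We use the following standard form of log-concave sampling~\cite{AK,LV}. Let $U:\real^m\to\real\cup\{\infty\}$ be convex. Suppose we know $H\ge2$ and $\xi_0$ such that
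\[
U(\xi)\le\inf U+H\ \text{ if }\|\xi-\xi_0\|_2\le1/H,\qquad U(\xi)\ge\inf U+\|\xi-\xi_0\|_2/H-H\ \text{ for all }\xi .
\]
Then the density proportional to $e^{-U}$ can be sampled within total variation distance $\zeta$ using $\poly(m,H,\log(1/\zeta))$ operations and evaluations of $U$, each to that many bits. (The two conditions make the density well rounded up to polynomial factors, and make the uniform law on the small ball an $e^{\poly(m,H)}$-warm start.)

Each density in our algorithm satisfies these conditions with $H=\poly(n,\tau,1/\gamma)$, for every input:
\begin{itemize}
\item For $q$, take $\xi_0=2\cdot\one$. The unit ball around $\xi_0$ lies in $\cQ_A$, and $\kappa\sum_iq_i\ge\|q\|_2$.
\item For $y$, take $\xi_0=(2+1/\gamma)\one$. The detector is only called with $\op B\le1$, so $N\succeq I$ on the unit ball around $\xi_0$. Also, $V(y)\ge\|y\|_2$.
\item For $x_t$, take $\xi_0=0$. By Step 3 of Appendix~\ref{app:track}, the minimizer of $U_t$ lies in $[-L_t,L_t]^m$, and the curvature of $U_t$ is within a factor $2$ of $\eta_ts_t$. The case of $g$ is immediate.
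\end{itemize}
Evaluating $U_t$ is a convex quadratic program over a box. It can be solved to $b$ bits in time polynomial in $m$, $b$, and the logarithm of the size of its data. All sampled vectors have exponential tails on a polynomial scale. We may therefore stop and output zero if one of them has norm above $\poly(n,\tau,1/\gamma,\log(1/\zeta))$, at a cost of $\zeta$ in total variation per step. Line 4 is a convex program which does not access the input. There are $O(TJ)$ sampling steps. Hence, for any $\zeta$, the law of $\widehat P$ can be simulated within total variation distance $\zeta$ in worst-case time $\poly(n,\tau,1/\gamma,\log(1/\zeta))$.

\paragraph{Restoring pure privacy.}
The output $\widehat P$ lies in the finite set $\cY$ of symmetric matrices whose entries are multiples of $\gamma/n$ in $[0,1]$. Let $\omega:=\gamma/n$ and $\zeta:=\omega/(2|\cY|)$, so $\log(1/\zeta)=O(n^2\log(n/\gamma))$. The implementation returns a uniform element of $\cY$ with probability $\omega$, and runs the simulation otherwise.

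Let $p_A$ be the law of $\widehat P$ under exact sampling. The implementation gives each element of $\cY$ a probability between $\frac12$ and $\frac32$ times its probability under $(1-\omega)p_A+\omega\,\mathrm{Unif}(\cY)$. This mixture is as private as $p_A$. The privacy parameter thus grows by at most $\log3$, and remains below $30\tau\gamma^{-6}\log(eR)$. The expected error grows by at most $2n^2(\omega+\zeta)\le3\gamma n$, so~\eqref{eq:general} still holds. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $O:=\cM(A^\pi)$, let $\mu$ be its law, and let $P:=\E[A^\pi\mid O]/D\in\cP$. We first show that $P$ is close to $\cP_R$, where $R:=2e^{4\eps}$.

Fix $a\ne b$. For $i\ne j$, let $\mu_{ij}$ be the law of $O$ given $\pi(a)=i$ and $\pi(b)=j$. For any other pair $i'\ne j'$, there is a permutation $\rho$ which moves at most four points and sends $(i,j)$ to $(i',j')$. The map $\pi\mapsto\rho\circ\pi$ is a bijection between the two conditioning events, and $d_v(A^\pi,A^{\rho\circ\pi})\le4$. Group privacy gives $\mu_{ij}(S)\le e^{4\eps}\mu_{i'j'}(S)+\delta'$ for every event $S$, where $\delta':=4e^{3\eps}\delta$. Averaging over $(i',j')$ gives $\mu_{ij}(S)\le e^{4\eps}\mu(S)+\delta'$. Hence $f_{ij}:=d\mu_{ij}/d\mu$ satisfies $\E(f_{ij}(O)-e^{4\eps})_+\le\delta'$. By Bayes' rule,
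\[
P_{ab}=\sum_{i\ne j}\frac{A_{ij}}{Dn(n-1)}\,f_{ij}(O),
\]
and the coefficients sum to at most $\frac1{n-1}$. As $\frac Rn\ge\frac{e^{4\eps}}{n-1}$, we get $\E(P_{ab}-R/n)_+\le\frac{\delta'}{n-1}$. Let $P'\in\cP_R$ be obtained by capping the entries of $P$ at $R/n$. Summing over $a\ne b$ gives $\E\|P-P'\|_1\le n\delta'$.

Next, by Jensen's inequality, $\E\cut{DP-O}\le\E\cut{A^\pi-O}$. Since $\dist_R$ is invariant under relabeling,
\[
nD\dist_R(A/D)\le\E\cut{A^\pi-DP'}\le2\,\E\cut{A^\pi-O}+nD\delta' .
\]
Rearranging completes the proof. \qed

\section{Proofs for Section~\ref{sec:community}}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

Let $\theta:=(p_0+p_1)/2$ and $Y^0:=Y^{\sigma_0}$. Compute, to additive accuracy $\zeta$ in value, a maximizer $\widehat Y$ of $\langle\widehat P-\theta\one\one^\top,Y\rangle$ over positive semidefinite $Y$ with nonnegative entries and unit diagonal. The entries of $\widehat Y$ lie in $[0,1]$, and $Y^0$ is feasible. Therefore, using~\eqref{eq:groth},
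\[
\frac{p_1-p_0}2\|Y^0-\widehat Y\|_1\le\langle P-\theta\one\one^\top,Y^0-\widehat Y\rangle\le\langle P-\widehat P,Y^0-\widehat Y\rangle+\zeta\le4\cut{P-\widehat P}+\zeta .
\]
Let $Z_{ij}:=\one\{\widehat Y_{ij}\ge\frac12\}$, so $\|Z-Y^0\|_1\le2\|\widehat Y-Y^0\|_1$. The correlation clustering algorithm of~\cite{CGW} finds in polynomial time a labeling $\widehat\sigma$ with $\|Y^{\widehat\sigma}-Z\|_1\le4\min_\sigma\|Y^\sigma-Z\|_1$. Hence $\|Y^{\widehat\sigma}-Y^0\|_1\le10\|\widehat Y-Y^0\|_1$.

Call a node good if its true community $S$ and its estimated community $\widehat S$ satisfy $|S\triangle\widehat S|<n_0/2$. In this case, $S\cap\widehat S$ is a strict majority of both sets. Such pairs $(S,\widehat S)$ therefore form a matching, under which every good node is correctly labeled. At most $2\|Y^{\widehat\sigma}-Y^0\|_1/n_0$ nodes are not good. \qed

\subsection{Proof of Theorem~\ref{thm:clustered}}\label{app:clustered}

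For $W\in\cP$, let $S_W:=I-\frac12(\diag(W\one)-W)$ and $F(W):=S_W^\tau$. The matrix $S_W$ is symmetric, doubly stochastic, and positive semidefinite, and $\|S_W-S_{W'}\|_1\le\|W-W'\|_1$. Multiplying by a doubly stochastic matrix on either side does not increase $\|\cdot\|_1$. By telescoping, $F$ is a $\tau$-Lipschitz map from $\cP$ to $\cP$. We run Algorithm~\ref{alg:main} with this $F$ and $R=\beta K$. Privacy and runtime follow from Appendix~\ref{app:main}.

Let $P_{ij}:=1/|S|$ if $i$ and $j$ lie in the same community $S$, and $P_{ij}:=0$ otherwise. Then $P\in\cP_{\beta K}$. Let $A_{\mathrm{in}}$ consist of the edges of $A_0$ within communities. The spectral gap gives $\op{F(A_{\mathrm{in}}/D)-P}\le(1-\lambda/2)^\tau\le\gamma$. Also, $\|A_0-A_{\mathrm{in}}\|_1\le2\phi nD$. Hence
\[
\cut{F(A_0/D)-P}\le(\gamma+2\tau\phi)n .
\]
By~\eqref{eq:general}, $\E\cut{\widehat P-P}\le C(\gamma+\tau\phi)n$. Apply Lemma~\ref{lem:round} with $p_1=K/(\beta n)$, $p_0=0$, $n_0=n/(\beta K)$, and $\zeta=\gamma$.

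For the converse, let $A$ be a union of $K$ cliques of size $s=n/K$, and let $D=s-1\ge s/2$. Given a labeling $\widehat\sigma$ with error $r$, let $\widehat A$ be the union of cliques on the estimated communities with at most $2s$ nodes. In any larger estimated community, at least half of the nodes are misclassified. Hence at most $3rn$ nodes are misclassified or lie in such a community, and $\widehat A$ agrees with $A$ on pairs of the remaining nodes. Each row of $\widehat A-A$ has $\ell_1$-norm at most $3s$, so
\[
\cut{\widehat A-A}\le18rns\le36rnD .
\]
On a random relabeling, Theorem~\ref{thm:lower} and Remark~\ref{rem:cliques} give $36\,\E r\ge\frac12(1-2e^{4\eps}/K)$. \qed

\subsection{Proof of Theorem~\ref{thm:random}}\label{app:random}

Bernstein's inequality and a union bound over the $4^n$ pairs of sign vectors give $\E\cut{A_*-\E A_*}\le Cn\sqrt d$. Let $d_i$ be the degrees of $A_*$, and let $Z:=\sum_id_i\one\{d_i>2d\}$. If $d_i>2d$, then $d_i\le2(d_i-\E d_i)$. Since $d_i$ has variance at most $d$, we get $\E Z\le2n\sqrt d$.

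Let $A_0$ be obtained from $A_*$ by deleting all edges at nodes of degree above $D=2d$. Then $\|A_0-A_*\|_1\le2Z$ and $d_v(A,A_0)\le\phi n+Z/D$. Since $\E A_*/D\in\cP_R$, we also have $nD\dist_R(A_0/D)\le\cut{A_0-\E A_*}$. Applying Theorem~\ref{thm:main} conditionally on $(A_*,A)$ and taking expectations proves the first claim. The second follows from Lemma~\ref{lem:round}, applied to $\widehat A$ and $\E A_*$ with $p_1=a/n$, $p_0=b/n$, $n_0=n/(\beta K)$, and $\zeta=\gamma$. \qed

\end{document}
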